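# Parabolic subgroups from partial conjugations: A larger Cohen–Macaulay complex for Out(RAAGs)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brück associated to every finite graph $\Gamma$ a family of parabolic subgroups of $\operatorname{Out}^0(A_\Gamma)$ and proved that its coset complex is spherical. This family depends only on the transvections and is often empty. We enlarge it canonically by subgroups that detect partial conjugations. We show that the coset complex of the larger family is homotopy Cohen–Macaulay and determine its homotopy type. We also identify Brück's complex, up to isomorphism, with a join of buildings and relative free factor complexes, and prove that its top homology is a cyclic module of infinite rank generated by an apartment. The main step is the Cohen–Macaulay property of an extension of the free factor complex of a free product.

## 1. Introduction

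The right-angled Artin group (RAAG) $A_\Gamma$ of a finite simplicial graph $\Gamma$ has one generator for each vertex, and two generators commute when they span an edge. Its outer automorphism group is $\mathrm{GL}_n(\mathbb Z)$ for a complete graph and $\operatorname{Out}(F_n)$ for a graph without edges. Each of these two groups acts on a complex with the homotopy type of a wedge of $(n-2)$-spheres: the Tits building and the free factor complex [HV, BG].

Brück [Br1] found a common generalisation. Let $O=\operatorname{Out}^0(A_\Gamma)$ be the finite index subgroup generated by inversions, transvections and partial conjugations. For $\Delta\subseteq\Gamma$, let $\operatorname{Stab}(A_\Delta)\le O$ be the stabiliser of the conjugacy class of $A_\Delta$. Write $v\le w$ if $\operatorname{lk}(v)\subseteq\operatorname{st}(w)$, and enumerate each equivalence class $[v]=\{v_1,\dots,v_n\}$ of this preorder. Brück's family $\mathcal P(O)$ consists of the groups $\operatorname{Stab}(A_\Delta)$ with $\Delta=\Gamma_{>v}\cup\{v_1,\dots,v_i\}$ and $1\le i<n$. Its size is denoted by $\operatorname{rk}(O)$. The coset complex $\operatorname{CC}(O,\mathcal P(O))$ is the nerve of the covering of $O$ by the cosets of these subgroups. The main theorem of [Br1] states that it is a possibly trivial wedge of spheres of dimension $\operatorname{rk}(O)-1$. It is also shown there to be homotopy Cohen–Macaulay.

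The family $\mathcal P(O)$ is empty whenever all equivalence classes are singletons, however large $O$ may be. In [Br1, Section 9], Brück raises the problem of finding further parabolic subgroups that reflect the partial conjugations, and notes that he sees no canonical choice. We propose one and extend his theorem to it.

For a possibly empty set $N$ of vertices, put
$$\operatorname{lk}(N)=\bigcap_{w\in N}\operatorname{lk}(w),\qquad N^\perp=\bigcap_{w\in N}\operatorname{st}(w).$$
Among the components of $\Gamma\setminus N$ that meet $\operatorname{lk}(N)$, let $n(N)$ count those with one vertex and $k(N)$ the others. Thus $n(N)$ is the number of vertices whose link is $N$. Call $N$ a *wall* if $n(N)+k(N)\ge2$ and $(n(N),k(N))\ne(0,2)$. Define $\mathcal Q(O)$ by adding to $\mathcal P(O)$, for each wall $N$:

- the group $\operatorname{Stab}(A_{N^\perp\setminus C})$ for each of the $k(N)$ components $C$;
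- the group $\operatorname{Stab}(A_{\Gamma_{>v}})$, where $\operatorname{lk}(v)=N$, if $n(N)\ge1$ and $k(N)\ge2$.

**Theorem A.** *The complex $\operatorname{CC}(O,\mathcal Q(O))$ is homotopy Cohen–Macaulay of dimension $|\mathcal Q(O)|-1$, and*
$$|\mathcal Q(O)|=\operatorname{rk}(O)+\sum_{N\text{ wall}}k(N)+\#\{N\text{ wall}\mid n(N)\ge1,\ k(N)\ge2\}.$$
*It is contractible if some wall has $n(N)=0$. Otherwise, unless it is empty, it is homotopy equivalent to a wedge of infinitely many spheres of dimension $|\mathcal Q(O)|-1$.*

The Cohen–Macaulay property passes to subfamilies, so Theorem A implies Brück's theorem, which is not used in the proof. The gain in dimension is unbounded. For the tree obtained from a path with $m\ge3$ vertices by attaching one leaf to each vertex, Brück's complex is empty, while ours is an infinite wedge of $(3m-5)$-spheres.

We also obtain a sharper result about the original complex.

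**Theorem B.** *The complex $\operatorname{CC}(O,\mathcal P(O))$ is $O$-equivariantly isomorphic to a join of Tits buildings and relative free factor complexes, one for each class $[v]$ with at least two elements. If $\operatorname{rk}(O)>0$, its top reduced homology is free abelian of infinite rank and is generated, as a $\mathbb Z[O]$-module, by the class of one apartment.*

In particular, the connectivity bound of [Br1] is sharp for every graph with $\operatorname{rk}(O)>0$. Our results have the following further features.

- *Relative groups.* We prove both theorems for all the groups $\operatorname{Out}^0(A_\Gamma;\mathcal G,\mathcal H^t)$ treated in [Br1] (Section 5).
- *Description by subgroups.* Both complexes are explicit joins whose vertices are conjugacy classes of subgroups of $A_\Gamma$. Such a description is asked for in [Br1, Section 9].
- *Higher generation.* For $1\le m<|\mathcal Q(O)|$, the intersections of $|\mathcal Q(O)|-m$ distinct members of $\mathcal Q(O)$ form an $m$-generating family in the sense of Abels–Holz. This follows from Theorem A and [Br2, Theorem 2.9], exactly as in [Br1, Corollary 8.5].

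The topological input concerns a free product $A=A_1*\dots*A_k*F_n$ of non-trivial finitely generated groups $A_j$ and a free group. The relative free factor complex of [Br1] consists of factors that contain conjugates of all the $A_j$, and has dimension $n-2$. We add the complements of the individual $A_j$ and, if $k\ge2$, the factors that are free products of conjugates of the $A_j$ alone. We call the result the *extended free factor complex* $\mathcal E$.

**Theorem C.** *Let $n+k\ge2$ and $(n,k)\ne(0,2)$. Then $\mathcal E$ is homotopy Cohen–Macaulay, of dimension $n+k-1$ if $k\ge2$ and $n+k-2$ if $k\le1$. It is contractible if and only if $n=0$.*

We prove this by comparing $\mathcal E$ with Outer space through posets of core subgraphs. That strategy is due to Brück–Gupta [BG] and Brück [Br1]. The additional work lies in handling two kinds of vertices at once: one is governed by compatibility of splittings, which survives collapsing, and the other by subgraphs, which survive blowing up. Splitting off one factor at a time is familiar from homological stability [HW].

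Later work has treated different complexes: complexes of partial bases and related complexes for free products [BP], and the simplicial boundary of Outer space and its $\operatorname{Aut}(F_n)$-version [Br3, BMP]. Partial conjugations are captured by the McCullough–Miller complex [MM] and its generalisation to RAAGs [AM]. The latter is a complex for the pure symmetric automorphism group, and its fundamental domain is in general not a simplex. Generation by apartments is due to Ash–Rudolph [AR] for $\mathrm{GL}_n(\mathbb Z)$, and to Sadofschi Costa [SC] and Himes–Miller–Nariman–Putman [HMNP] for $\operatorname{Aut}(F_n)$. We know of no earlier enlargement of $\mathcal P(O)$ with the Cohen–Macaulay property.

**Structure of the article.** Section 2 collects topological tools. Section 3 proves Theorem C and does not involve RAAGs. Section 4 finds the relevant free products inside $A_\Gamma$. Section 5 proves the main results for relative automorphism groups. Section 6 translates them into the language of walls and gives examples. Section 7 discusses limitations.

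## 2. Preliminaries on (poset) topology

We identify a poset with its order complex. A space is $(-1)$-connected if it is non-empty, and $m$-connectedness is vacuous for $m\le-2$. A $d$-dimensional complex is *homotopy Cohen–Macaulay* if, for all $s\ge0$, the link of every simplex with $s$ vertices is $(d-s-1)$-connected. The case $s=0$ refers to the complex itself. This property is preserved by joins.

A poset map $f\colon P\to P$ with $f\ge\mathrm{id}$ or $f\le\mathrm{id}$ gives a homotopy equivalence $P\simeq f(P)$. We also use Quillen's fibre lemma.

**Lemma 2.1** ([Q, Propositions 1.6 and 7.6]). *Let $f\colon P\to Q$ be a poset map. If every $f^{-1}(Q_{\ge x})$ is contractible, then $f$ is a homotopy equivalence. If every $f^{-1}(Q_{\ge x})$ is $m$-connected, then $P$ is $m$-connected if and only if $Q$ is.*

The next two lemmas are standard.

**Lemma 2.2.** *Consider a relation between the non-empty simplices of two complexes $X$ and $Y$ that is closed under passing to faces. Let $Y_\sigma\subseteq Y$ and $X_c\subseteq X$ be the subcomplexes related to $\sigma\in X$ and $c\in Y$, respectively. Assume that $Y$ and all $Y_\sigma$ are contractible.*

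1. *If all $X_c$ are $m$-connected, so is $X$.*
2. *If all $X_c$ have reduced homology only in degree $d\ge0$, then the images of the groups $\tilde H_d(X_c)$ generate $\tilde H_d(X)$.*

*Proof.* Consider the poset of related pairs $(\sigma,c)$. The pairs $(\sigma,c')$ with $c'\supseteq c$ retract to the face poset of $X_c$ by $(\sigma,c')\mapsto(\sigma,c)$, and likewise for the other projection. Applying Lemma 2.1 to both projections gives (1).

For (2), form the double complex spanned by related pairs, where we also allow $\sigma=\emptyset$, related to every $c$. Since $Y$ and the $Y_\sigma$ are acyclic, its total homology is $\tilde H_*(X)$. The other spectral sequence has $E^1_{p,q}=\bigoplus_{\dim c=p}\tilde H_q(X_c)$, which vanishes for $q\neq d$. So $\tilde H_d(X)$ is a quotient of $E^1_{0,d}$. ∎

A pure complex is *typed* if its vertices are assigned types so that every facet has exactly one vertex of each type.

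**Lemma 2.3.** *Let $X$ be typed and homotopy Cohen–Macaulay.*

1. *The full subcomplex on any set of types is homotopy Cohen–Macaulay.*
2. *Suppose a group acts on $X$, preserving types and transitively on facets, and fixes no vertex. Then the stabilisers of the vertices of a facet are distinct, and $X$ is their coset complex. The subcomplexes in (1) are the coset complexes of the subfamilies.*

*Proof.* Let $d=\dim X$ and let $X'$ be obtained by removing one type. Then $X$ arises from $X'$ by attaching cones along $(d-2)$-connected links, so $X'$ is $(d-2)$-connected. The same argument applies in links, which proves (1).

The identification with the coset complex is an observation of Zaremsky, see [Br1, Proposition 3.9]. If two of the stabilisers were equal, the subcomplex on these two types would be a disjoint union of more than one edge. This contradicts (1). ∎

## 3. The base case: Extended free factor complexes

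**Standing assumptions.** Let $A=A_1*\dots*A_k*F_n$ be as in Theorem C, with $n+k\ge 2$ and $(n,k)\ne(0,2)$. Put $r=0$ if $k\ge2$ and $r=1$ if $k\le1$.

### 3.1. The complex

A *frame* is a tuple $(A_1',\dots,A_k';y_1,\dots,y_n)$ such that $A'_j$ is conjugate to $A_j$, the $y_i$ have infinite order, and
$$A=A_1'*\dots*A_k'*\langle y_1\rangle*\dots*\langle y_n\rangle.$$
A frame determines the subgroups
$$U_j=\langle A'_l\ (l\ne j),\ y_1,\dots,y_n\rangle\quad(1\le j\le k),$$
$$S_i=\langle A_1',\dots,A_k',\ y_1,\dots,y_i\rangle\quad(r\le i\le n-1).$$

**Definition 3.1.** The complex $\mathcal E$ has as vertices of type $U_j$ and $S_i$ the conjugacy classes of these subgroups, taken over all frames. The classes coming from one frame span a facet.

This is a typed complex of dimension $d=k+n-r-1$. The *Fouxe-Rabinovitch group* consists of the outer automorphisms that restrict to a conjugation on each $A_j$. It acts transitively on conjugacy classes of frames, hence on facets. For $n\ge2$, the full subcomplex $\mathcal F$ on the types $S_1,\dots,S_{n-1}$ is Brück's relative free factor complex [Br1, Proposition 4.6].

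### 3.2. Splittings and Outer space

A *splitting* is an action of $A$ on a simplicial tree without inversions, with finitely many edge orbits and trivial edge stabilisers, in which each $A_j$ fixes a vertex. We require *stability*: every vertex with trivial stabiliser has valence at least three. Splittings are taken up to equivariant isomorphism, and the one-point tree is allowed.

We use the following standard facts (see [SS], [GL2, Appendix A] and [HM]). A splitting has no non-trivial equivariant automorphisms, its edge orbits give pairwise distinct one-edge collapses, and it is determined by these collapses. We therefore regard a splitting as a finite set of one-edge splittings, so that its collapses are its subsets. Two splittings are *compatible* if their union is a splitting.

Let $L=L(A;\{A_j\})$ be the poset of splittings whose non-trivial vertex stabilisers are the conjugates of the $A_j$. This is the spine of Outer space. It is contractible by [CV] for $k=0$ and by [GL1] for $k\ge1$, and this also holds for $(n,k)=(0,2)$. Every splitting that contains an element of $L$ lies in $L$.

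A vertex of $\mathcal E$ of type $U_j$ gives a one-edge splitting $A=U_j*A_j'$, which depends only on the conjugacy class of $U_j$. Indeed, two such trees admit an equivariant map that sends vertices to vertices and is linear on edges. In both trees, each vertex stabiliser acts freely and transitively on the incident edges, so the map is injective. It then preserves point stabilisers, so it is an isomorphism. We identify these vertices of $\mathcal E$ with their splittings.

**Lemma 3.2.** *For every splitting $S$, the poset $L_{\supseteq S}=\{G\in L\mid G\supseteq S\}$ is contractible.*

*Proof.* We may assume $S\ne\emptyset$. By Kurosh's theorem, a vertex stabiliser $V$ of $S$ is a free product of conjugates of some of the $A_j$ and a finitely generated free group. Let $\Omega$ be a free $V$-set with finitely many orbits. Define $L(V,\Omega)$ like the spine of $V$, except that the elements of $\Omega$ are attached equivariantly to vertices as *legs*, and legs count towards valence.

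An element of $L_{\supseteq S}$ arises by blowing up each vertex of $S$ equivariantly. Hence $L_{\supseteq S}$ is a product of posets $L(V,\Omega)$, one for each vertex orbit, where $\Omega$ is the set of edges at the vertex. We show that each $L(V,\Omega)$ is contractible.

If $V$ is trivial or conjugate to some $A_j$, the one-point tree is a minimum. Otherwise we use induction on the number of orbits in $\Omega$. If $V$ has at least two factors, the induction starts at $\Omega=\emptyset$, where $L(V,\Omega)$ is a spine. If $V\cong\mathbb Z$ is a single free factor, it starts at one orbit, where $L(V,\Omega)$ is a point.

For the induction step we forget a leg, as for the universal curve over a moduli space. Let $\Omega=\Omega'\sqcup V\omega$. A tree $T\in L(V,\Omega')$ has no non-trivial equivariant automorphism fixing its legs; if $\Omega'\neq\emptyset$, this is because $T$ is the convex hull of the vertices carrying legs. An element of $L(V,\Omega)$ is therefore the same as a pair $(T,p)$, where $T\in L(V,\Omega')$ and $p$ is the vertex, edge or leg of $T$ at which $\omega$ is attached. In the last two cases, the orbit of $p$ is subdivided.

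We have $(T,p)\le(T',p')$ exactly when $T'$ collapses to $T$ and $p$ lies in the closure of the image of $p'$. The pairs $(T',p')$ with $T'\ge T$ thus retract, by taking the image of $p'$, to the poset of cells of the tree $T$ with its legs. That poset is contractible. Lemma 2.1 gives $L(V,\Omega)\simeq L(V,\Omega')$. ∎

### 3.3. Posets of core subgraphs

Let $Y$ be a finite connected graph, possibly with loops and multiple edges, with first Betti number $n$ and $k$ labelled vertices. In this subsection, $n$ and $k$ are arbitrary. Let $t\in\{0,1\}$ satisfy $t\le n$, with $t=1$ if $k\le1$.

A *core subgraph* is a connected subgraph that contains all labelled vertices and has no unlabelled vertex of valence at most one. Let $C_t(Y)$ be the poset of core subgraphs with Betti number between $t$ and $n-1$. Betti numbers increase strictly along its chains.

Let $X_t(Y)$ be the poset of edge sets $E$ such that $1\le|E|\le n-t$ and $Y-E$ is connected, ordered by reverse inclusion. Sending $E$ to the largest core subgraph of $Y-E$ defines a poset map $f\colon X_t(Y)\to C_t(Y)$.

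**Lemma 3.3.** *The poset $C_t(Y)$ is homotopy Cohen–Macaulay of dimension $n-t-1$, and $f$ is surjective on $\tilde H_{n-t-1}$.*

*Proof.* The edge sets with connected complement are the independent sets of the cographic matroid, which has rank $n$. They form a shellable, hence $(n-2)$-connected, complex [Bj, Section 11]. So its skeleton $X_t(Y)$ is $(n-t-2)$-connected.

We show by induction on $n$ that $C_t(Y)$ is $(n-t-2)$-connected. This is vacuous for $n=t$. Order $X_t(Y)\sqcup C_t(Y)$ by adding the relations $H<E$ for $H\subseteq f(E)$. This poset retracts to $C_t(Y)$ by $f$. Build it from $X_t(Y)$ by adding the subgraphs $H$ in order of increasing Betti number $i$. When $H$ is added, its link is
$$C_t(H)*f^{-1}(C_t(Y)_{\ge H}).$$
The first factor is $(i-t-2)$-connected by induction. The second is the cographic matroid complex of $Y/H$, which is $(n-i-2)$-connected. So each step attaches a cone along an $(n-t-2)$-connected complex. This proves the connectivity claim and the surjectivity.

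For $H<H'$, we have
$$C_t(Y)_{<H}=C_t(H),\qquad (H,H')\cong C_1(H'/H),\qquad C_t(Y)_{>H}\cong C_1(Y/H),$$
where the image of $H$ is the only labelled vertex of each quotient. The link of a chain is a join of such posets, so it has the required connectivity. ∎

### 3.4. The simplices seen by a splitting

A subgroup $B$ is *visible* in a splitting $S$ if it is a vertex stabiliser of some collapse of $S$. For $B$ non-trivial and finitely generated, this is equivalent to $B$ being a vertex stabiliser of
$$S^B=\{e\in S\mid B\text{ fixes a vertex of the one-edge splitting }e\}.$$

Write a simplex of $\mathcal E$ as $\sigma=(\lambda,\beta)$, where $\lambda$ consists of its vertices of the types $U_j$ and $\beta$ of those of the types $S_i$. We regard $\lambda$ as a splitting. Put
$$L_\sigma=\{G\in L\mid G\text{ is compatible with }\lambda\text{ and every member of }\beta\text{ is visible in }G\}.$$

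For $G\in L$, the quotient graph $\bar G$ has Betti number $n$ and labelled vertices $p_1,\dots,p_k$, which carry the groups $A_j$. Let $\Lambda_j(G)$ be the discrete set of vertices of type $U_j$ that are compatible with $G$.

**Lemma 3.4.** *Let $c$ be a chain in $L$ with minimum $G$ and maximum $G'$. The simplices $\sigma$ with $c\subseteq L_\sigma$ form the subcomplex*
$$\mathcal E(c)=\Lambda_1(G')*\dots*\Lambda_k(G')*C_r(\bar G).$$
*The set $\Lambda_j(G')$ has one element if $p_j$ has valence one in $\bar G'$, and at least two elements otherwise.*

*Proof.* Compatibility passes to collapses and visibility passes to refinements. So $c\subseteq L_\sigma$ means that $\lambda$ is compatible with $G'$ and that $\beta$ is visible in $G$.

Let $B$ be of type $S_i$. It fixes no vertex of $G$, and its minimal subtree projects to a core subgraph $H_B\subseteq\bar G$. The edges of $H_B$ are those of $G\setminus G^B$. Thus $B$ is visible exactly when it is conjugate to the fundamental group $\pi_1(H_B)$ of this graph of groups. In that case $H_B$ has Betti number $i$, because $A/\langle\langle B\rangle\rangle$ is free of rank $n-i$. Also, $B\le B'$ implies $H_B\subseteq H_{B'}$, and $H_{\pi_1(H)}=H$ for $H\in C_r(\bar G)$. So a visible $\beta$ corresponds to a chain in $C_r(\bar G)$.

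Let $\lambda_j\in\Lambda_j(G')$. By stability, the edge $\lambda_j$ of the quotient of $G'\cup\{\lambda_j\}$ ends at $p_j$, and $p_j$ has valence one there. If $p_j$ has valence one in $\bar G'$, this forces $\lambda_j$ to be the edge at $p_j$. Otherwise $\lambda_j$ arises from a blow-up of $p_j$, as follows. At the vertex fixed by $A_j$, choose one edge from each $A_j$-orbit and move the chosen edges to a new vertex, joined to the old one by a new edge. Two choices give the same splitting only if they differ by a common element of $A_j$. So there are at least two such blow-ups.

It remains to show that any choice of such one-edge splittings $\lambda_1,\dots,\lambda_k$, together with any chain in $C_r(\bar G)$, gives a simplex of $\mathcal E$. Blow-ups at different vertices do not interfere, so $G''=G'\cup\{\lambda_1,\dots,\lambda_k\}$ lies in $L$. The chain gives nested subgraphs of $\bar G''$ with the same fundamental groups. Choose a maximal tree that meets each of them in a maximal tree, and collapse all its edges except the $\lambda_j$.

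The result has a central vertex with trivial group, $n$ loops, and $k$ edges leading to the $p_j$. A lift of the central vertex determines a frame. After the loops are suitably ordered, the facet of this frame contains all the chosen vertices. ∎

### 3.5. The splittings that see a simplex

**Proposition 3.5.** *For every simplex $\sigma=(\lambda,\beta)$ of $\mathcal E$, the poset $L_\sigma$ is contractible.*

*Proof.* We use induction on $m=|\beta|$, for all free products satisfying the standing assumptions at once. The map $G\mapsto G\cup\lambda$ retracts $L_\sigma$ to $L'=L_\sigma\cap L_{\supseteq\lambda}$. If $m=0$, Lemma 3.2 finishes the proof.

Let $m\ge1$. We may assume that $\sigma$ comes from the frame $(A_1,\dots,A_k;y_1,\dots,y_n)$. Let $\lambda=\{U_j\mid j\in J\}$, and let $\beta$ consist of $B_1<\dots<B_m$, where $B_l=S_{i_l}$. Put
$$C=\langle A_j\ (j\notin J),\ y_1,\dots,y_n\rangle,\qquad D_l=\langle A_j\ (j\notin J),\ y_1,\dots,y_{i_l}\rangle.$$
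The quotient of $\lambda$ is a star with central group $C$ and terminal groups $A_j$, $j\in J$.

*Step 1: Collapsing the smallest factor.* Regard $A$ as the free product $B_1*F_{n-i_1}$. Let $M$ be the poset of all $S\in L(A;\{B_1\})$ that are compatible with $\lambda$ and in which $B_2,\dots,B_m$ are visible.

For $G\in L'$, the splitting $G^{B_1}$ is obtained by collapsing the core subgraph of $B_1$, which contains all labelled vertices. It lies in $M$, since $(G^{B_1})^{B_l}=G^{B_l}$. So $G\mapsto G^{B_1}$ is a poset map $L'\to M$. The preimage of $M_{\supseteq S}$ is $L_{\supseteq S\cup\lambda}$, because all $B_l$ are visible in every refinement of $S$. By Lemmas 3.2 and 2.1, $L'\simeq M$.

If $J=\emptyset$, then $M$ is the poset $L_{\sigma'}$ for the free product $B_1*F_{n-i_1}$ and $\sigma'=\{B_2,\dots,B_m\}$. It is contractible by induction. From now on, let $J\ne\emptyset$.

*Step 2: Removing $\lambda$.* Let $S\in M$. The group $B_1$ contains each $A_j$ properly, so it fixes no vertex of any one-edge splitting in $\lambda$. Hence $S\cap\lambda=\emptyset$.

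In the tree of $S\cup\lambda$, let $T$ be the subtree that collapses to the vertex of $\lambda$ fixed by $C$. For each $j\in J$, one edge joins $T$ to the vertex fixed by $A_j$, and these edges represent the $C$-orbits of edges leaving $T$. Collapsing their $A$-orbits gives $S$ and is injective on $T$. Since $B_1$ fixes a vertex of $S$ and contains the $A_j$, all these edges leave $T$ at the same vertex $o$.

In any collapse of $S$, the image of $o$ has stabiliser $D*(*_{j\in J}A_j)$, where $D$ is the stabiliser of the image of $o$ in the corresponding collapse of $T$. This group equals $B_l$ exactly when $D=D_l$, and $B_l$ can fix no other vertex. So the pointed $C$-tree $(T,o)$, which has trivial edge stabilisers and finite quotient, satisfies:

(a) the stabiliser of $o$ is $D_1$, and all vertices outside $C\cdot o$ have trivial stabiliser and valence at least three;

(b) each $D_l$ is the stabiliser of the image of $o$ in some collapse of $T$.

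Conversely, given such a pointed tree, attach the edges of $\lambda$ at $o$. The resulting $A$-tree is stable at $o$, because $D_1=1$ forces $|J|=k\ge2$. Collapsing the new edges gives an element of $M$. Thus $M$ is isomorphic to the poset of pointed $C$-trees satisfying (a) and (b), ordered by collapse.

*Step 3: Induction.* If $D_1\ne1$, then $o$ is determined by $T$. So $M\cong L_{\sigma'}$ for the free product $C=D_1*F_{n-i_1}$ and $\sigma'=\{D_2,\dots,D_m\}$.

If $D_1=1$, then $C=F_n$. Placing a vertex group $\mathbb Z$ at $o$ turns $(T,o)$ into an element of $L(\mathbb Z*C;\{\mathbb Z\})$ that is compatible with the one-edge splitting $\mathbb Z*C$. It contains that splitting exactly when $o$ has valence one in $T$. Every compatible element arises in this way, and $T$ is recovered as the convex hull of $C\cdot o$. By the formula for stabilisers in Step 2, condition (b) says that the groups $\mathbb Z*D_l$ are visible. So $M\cong L_{\sigma'}$ for the free product $\mathbb Z*F_n$ and $\sigma'=(\{C\},\{\mathbb Z*D_2,\dots,\mathbb Z*D_m\})$.

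In both cases the flag of $\sigma'$ has $m-1$ members, so $M$ is contractible. ∎

### 3.6. Cohen–Macaulayness and apartments

*Proof of Theorem C.* Let $\tau$ be a simplex of $\mathcal E$ with $s\ge0$ vertices. Relate a simplex $\sigma$ of $\operatorname{lk}_{\mathcal E}(\tau)$ to a chain $c$ of $L_\tau$ if $c\subseteq L_{\tau\cup\sigma}$. By Proposition 3.5, $L_\tau$ and all $L_{\tau\cup\sigma}$ are contractible. The subcomplex related to $c$ is the link of $\tau$ in $\mathcal E(c)$. By Lemmas 3.3 and 3.4, $\mathcal E(c)$ is homotopy Cohen–Macaulay of dimension $d$, so this link is $(d-s-1)$-connected. By Lemma 2.2, so is $\operatorname{lk}_{\mathcal E}(\tau)$.

If $n=0$, every $\bar G'$ is a tree and so has a labelled vertex of valence one. Then every $\mathcal E(c)$ is a cone, and Lemma 2.2 shows that $\mathcal E$ is contractible.

For $n\ge1$, we find $G$ such that $\mathcal E(\{G\})$ contains a $d$-sphere. If $k\le1$, let $\bar G$ be a rose. The non-empty proper sets of petals form an $(n-2)$-sphere in $C_1(\bar G)$. If $k\ge2$, take a path $p_2,\dots,p_k$, join $p_1$ to $p_2$ by an edge $e_0$, and join $p_1$ to $p_k$ by edges $e_1,\dots,e_n$. The unions of the path with non-empty proper subsets of $\{e_0,\dots,e_n\}$ form an $(n-1)$-sphere in $C_0(\bar G)$.

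In both cases, each $\Lambda_j(G)$ has at least two elements, so the join contains a $d$-sphere. Since $\dim\mathcal E=d$, we get $\tilde H_d(\mathcal E)\ne0$. ∎

For $n\ge2$, the *apartment* of a frame is the $(n-2)$-sphere in $\mathcal F$ formed by the flags of factors $\langle A_1',\dots,A_k',y_i\ (i\in I)\rangle$, where $\emptyset\ne I\subsetneq\{1,\dots,n\}$.

**Proposition 3.6.** *The classes of apartments generate $\tilde H_{n-2}(\mathcal F)$.*

*Proof.* Apply Lemma 2.2(2) to $\mathcal F$ and $L$ with the relation $c\subseteq L_\sigma$. The subcomplexes related to chains are the posets $C_1(\bar G)$. By Lemma 3.3, $\tilde H_{n-2}(\mathcal F)$ is generated by the images of the groups $\tilde H_{n-2}(X_1(\bar G))$.

Now $X_1(\bar G)$ is the $(n-2)$-skeleton of an $(n-2)$-connected matroid complex, so its top homology is generated by the boundaries of bases. A basis is the complement of a maximal tree of $\bar G$. The map $f$ sends its boundary to the apartment of a frame defined by that tree. ∎

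## 4. Relative automorphism groups of RAAGs

**Standing assumptions.** In this section and the next, $O=\operatorname{Out}^0(A_\Gamma;\mathcal G,\mathcal H^t)$. This is the group of elements of $\operatorname{Out}^0(A_\Gamma)$ that preserve the special subgroups in $\mathcal G$ up to conjugacy and *act trivially* on those in $\mathcal H$, that is, have a representative restricting to the identity. Subgraphs of $\Gamma$ are full. A subgraph $\Theta$ is *invariant* if $O$ preserves the conjugacy class of $A_\Theta$. As in [Br1], we assume without loss of generality that $\mathcal G$ contains $A_\Theta$ for all proper invariant $\Theta$.

### 4.1. Generators and invariant subgraphs

Write $v\preceq w$ if $v\le w$ and every invariant subgraph containing $v$ contains $w$. From now on, $[v]$ denotes the equivalence class for $\preceq$. Its vertices are either pairwise adjacent or pairwise non-adjacent. The family $\mathcal P(O)$ is defined as in the introduction, with $\preceq$ in place of $\le$.

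Two vertices of $\Gamma\setminus\operatorname{st}(x)$ are *$x$-adjacent* if they are adjacent or lie in a common invariant subgraph that does not contain $x$. The resulting components are the *$x$-components*. We need the following results of Day–Wade [DW, Theorem D, Proposition 3.9 and Lemma 2.2].

- The group $O$ is generated by the inversions, transvections and partial conjugations that it contains.
- It contains the inversion of $v$ if and only if $v$ lies in no member of $\mathcal H$. It contains the transvection $v\mapsto vw$ if and only if $v\preceq w$. It contains the partial conjugation $\pi^x_K$ of $K$ by $x$ if and only if $K$ is a union of $x$-components.
- An inversion or transvection moving $v$ acts trivially on $A_\Delta$ if and only if $v\notin\Delta$. The element $\pi^x_K$ acts trivially if and only if $K\cap\Delta=\emptyset$ or $\Delta\setminus\operatorname{st}(x)\subseteq K$.

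It follows that $\Theta$ is invariant if and only if:

**(I1)** $v\in\Theta$ and $v\preceq w$ imply $w\in\Theta$;

**(I2)** for every $x\notin\Theta$, the subgraph $\Theta$ meets at most one $x$-component.

Indeed, these conditions are necessary by the definitions, and they ensure that every generator preserves $A_\Theta$. In particular, intersections of invariant subgraphs are invariant. Since $\Gamma_{\ge v}$ is invariant [DW, Proposition 3.3], the smallest invariant subgraph containing $v$ is $\Gamma_{\succeq v}$.

For invariant $\Theta$ there is a restriction map $O\to\operatorname{Out}(A_\Theta)$ [DW, Section 2]. As $A_\Theta$ is a retract of $A_\Gamma$, two of its subgroups are conjugate in $A_\Gamma$ only if they are conjugate in $A_\Theta$. This gives the following.

**Lemma 4.1.** *Let $\Theta$ be invariant, and let $Y\subseteq\Delta\subseteq\Theta$ be such that $A_Y$ is normal in $A_\Theta$ and preserved by $O$. Then $\operatorname{Stab}(A_\Delta)$ is the stabiliser of the conjugacy class of $A_\Delta/A_Y$ in $A_\Theta/A_Y$.*

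### 4.2. Blocks

Let $\Theta$ be invariant. Let $Z=Z(\Theta)$ be the set of vertices of $\Theta$ adjacent to all its other vertices, so that $A_Z$ is the centre of $A_\Theta$. Put $\Theta^\circ=\Theta\setminus Z$. Link two vertices of $\Theta^\circ$ if they are adjacent or lie in a common invariant subgraph $\Theta'\subsetneq\Theta$. The classes of the equivalence relation so generated are the *blocks* of $\Theta$.

Call $v\in\Theta^\circ$ *free* if $\Theta=\Gamma_{\succeq v}$. All neighbours of a free vertex in $\Theta$ lie in $Z$, so it forms a block by itself. The free vertices, if there are any, form one class $[v]$. Let $n$ be their number, and call the remaining blocks $D_1,\dots,D_k$ *peripheral*. Then
$$A_\Theta/A_Z\cong A_{D_1}*\dots*A_{D_k}*F_n.\tag{4.1}$$

The proof of part (1) below adapts an argument used by Day–Wade for their description of the images of restriction maps. Part (2) is a form of the familiar phenomenon of shared components (compare [GS]).

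**Lemma 4.2.** *Let $D$ be a block of $\Theta$.*

1. *For $x\in\Theta^\circ\setminus D$, there is an $x$-component $C_x(D)$ with $C_x(D)\cap\Theta=D$.*
2. *If $x$, $y$ and $D$ lie in three different blocks, then $C_x(D)=C_y(D)$.*
3. *If $D$ is peripheral, then $Z\cup D$ is invariant.*

*Proof.* (1) The block $D$ avoids $\operatorname{st}(x)$, and a proper invariant subgraph of $\Theta$ that meets $D$ cannot contain $x$. So $D$ lies in one $x$-component.

For the converse, let $a,b\in\Theta\setminus\operatorname{st}(x)$ be joined by a path of $x$-adjacent vertices whose set $P$ of interior vertices avoids $\Theta$. It suffices to show that $a$ and $b$ lie in the same block. If $P=\emptyset$, they are adjacent or lie in an invariant $\Lambda$ with $x\notin\Lambda$, and we use $\Lambda\cap\Theta\subsetneq\Theta$.

Otherwise, let $\Theta'$ consist of those $u\in\Theta$ that are adjacent to a vertex of $P$ or lie with a vertex of $P$ in an invariant subgraph not containing $x$. Then $a,b\in\Theta'$ and $x\notin\Theta'$, so it is enough to show that $\Theta'$ is invariant.

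Condition (I1) holds because $u\preceq u'$ implies $u'\in\Theta$, $\operatorname{lk}(u)\cap P\subseteq\operatorname{lk}(u')$, and that $u'$ lies in every invariant subgraph containing $u$. For $z\notin\Theta$, condition (I2) is inherited from $\Theta$. Let $z\in\Theta\setminus\Theta'$. Then $P$ avoids $\operatorname{st}(z)$, and $z$ lies in no invariant subgraph that meets $P$ and avoids $x$. So $P$ lies in one $z$-component, and every vertex of $\Theta'\setminus\operatorname{st}(z)$ is $z$-adjacent to a vertex of $P$.

(2) We have $y\notin\operatorname{st}(x)$ and, by (1), $y\notin C_x(D)$. So $C_x(D)$ avoids $\operatorname{st}(y)$, and $y$ lies in no invariant subgraph that meets $C_x(D)$ and avoids $x$. Hence $C_x(D)\subseteq C_y(D)$. The other inclusion is symmetric.

(3) For $u\in D$, the invariant subgraph $\Gamma_{\succeq u}$ is properly contained in $\Theta$, so it lies in $Z\cup D$. For $u\in Z$, we have $\Gamma_{\succeq u}\subseteq Z$. This gives (I1). Condition (I2) is inherited from $\Theta$ for $x\notin\Theta$, and follows from (1) for $x\in\Theta^\circ\setminus D$. ∎

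### 4.3. Layers and lifts

**Definition 4.3.** An invariant subgraph $\Theta$ is a *free layer* if the numbers in (4.1) satisfy $n+k\ge2$ and $(n,k)\ne(0,2)$. In this case, let $X_\Theta$ be the extended free factor complex of (4.1).

An *abelian layer* is a subgraph $\Theta=\Gamma_{\succeq v}$, where $[v]$ consists of at least two pairwise adjacent vertices. In this case, let $X_\Theta$ be the building of flags of proper non-zero summands of $A_\Theta/A_{\Gamma_{\succ v}}=\mathbb Z^{[v]}$.

For an abelian layer we have $[v]\subseteq Z(\Theta)$, so $\Gamma_{\succ v}$ is invariant by (I1) and (I2). Consequently, $\Theta$ has at most one block and is not a free layer. The group $O$ acts on every $X_\Theta$, preserving types. For free layers this follows from Lemma 4.2(3), which shows that $O$ permutes the conjugacy classes of frames.

**Proposition 4.4.** *For each layer $\Theta$ there is a subgroup $H_\Theta\le O$ with the following properties.*

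1. *It acts trivially on $A_{\Theta'}$ for every invariant $\Theta'$ that does not contain $\Theta$.*
2. *It maps onto the Fouxe-Rabinovitch group of (4.1) if $\Theta$ is a free layer, and onto $\mathrm{GL}(\mathbb Z^{[v]})$ if $\Theta$ is an abelian layer.*

*Proof.* Suppose $\Theta=\Gamma_{\succeq v}$. Then $\{v\}$ is not invariant, so $O$ contains the inversion of $v$. It also contains all transvections $v\mapsto vw$ with $w\in\Theta\setminus\{v\}$. An invariant $\Theta'\not\supseteq\Theta$ does not contain $v$, so these elements act trivially on $A_{\Theta'}$. This settles the abelian case.

Let $\Theta$ be a free layer. The Fouxe-Rabinovitch group is generated by the inversions and transvections of free vertices, together with the partial conjugations $\pi_D^x$, where $D$ is peripheral and $x\in\Theta^\circ\setminus D$. This is classical. It also follows from the results in Section 4.1, applied to the graph $\Theta^\circ$, since the group lies in $\operatorname{Out}^0(A_{\Theta^\circ})$ by [DW, Proposition 3.3].

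We have already lifted the generators of the first two kinds. By Lemma 4.2(1), the element $\pi^x_{C_x(D)}\in O$ lifts $\pi_D^x$. Let $\Theta'\not\supseteq\Theta$ be invariant. If $x\notin\Theta'$, this lift acts trivially on $A_{\Theta'}$ by (I2).

If $x\in\Theta'$, then $x$ is not free, so $k\ge2$. As $(n,k)\ne(0,2)$, there is a vertex $y$ in a third block. The proper invariant subgraph $\Theta\cap\Theta'$ of $\Theta$ contains $x$, so $y\notin\Theta'$. By (I2), the only $y$-component that $\Theta'$ meets is that of $x$. Hence $\Theta'$ avoids $C_y(D)=C_x(D)$, and the lift again acts trivially. Let $H_\Theta$ be generated by all these lifts. ∎

## 5. A larger spherical complex for $\operatorname{Out}(A_\Gamma)$

**Definition 5.1.** Let $\mathcal Q(O)$ consist of the groups $\operatorname{Stab}(A_\Delta)$, for the following subgraphs $\Delta$.

- For an abelian layer $\Gamma_{\succeq v}$: the subgraphs $\Gamma_{\succ v}\cup\{v_1,\dots,v_i\}$ with $1\le i<|[v]|$.
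- For a free layer $\Theta$ with free vertices $v_1,\dots,v_n$: the subgraphs $\Theta\setminus D_j$ with $1\le j\le k$, and the subgraphs $\Theta\setminus\{v_{i+1},\dots,v_n\}$ with $r\le i<n$. Here $r=0$ if $k\ge2$ and $r=1$ otherwise.

If $[v]$ consists of at least two non-adjacent vertices, then $\Gamma_{\succeq v}$ is a free layer whose set of free vertices is $[v]$. Hence $\mathcal P(O)\subseteq\mathcal Q(O)$.

**Theorem 5.2.** *There is an $O$-equivariant isomorphism*
$$\operatorname{CC}(O,\mathcal Q(O))\cong\mathop{\ast}_{\Theta\text{ layer}}X_\Theta.$$
*This complex is homotopy Cohen–Macaulay, and the subgroups listed in Definition 5.1 are proper and distinct. It is contractible if some free layer has no free vertex. Otherwise, unless it is empty, it is homotopy equivalent to a wedge of infinitely many spheres of dimension $|\mathcal Q(O)|-1$.*

*Proof.* Let $X$ be the join. It is homotopy Cohen–Macaulay by Theorem C and the Solomon–Tits theorem, applied to the buildings and their links.

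List the layers as $\Theta_1,\dots,\Theta_m$ in order of non-decreasing size. By Proposition 4.4, $H_{\Theta_j}$ is transitive on the facets of $X_{\Theta_j}$ and acts trivially on $X_{\Theta_i}$ for $i<j$. Using $H_{\Theta_1},\dots,H_{\Theta_m}$ in turn, we can therefore move any facet of $X$ to the standard one. By Lemma 4.1, the stabilisers of the vertices of the standard facet are the groups in Definition 5.1.

Every vertex has an infinite orbit. This is clear for buildings. In a free layer, the normal form for free products shows that no non-zero power of the following automorphisms fixes the given standard vertex. Here $a$ is a vertex of $D_j$.

- For $U_j$: the transvection $v_1\mapsto v_1a$ if $n\ge1$, and the conjugation of another block by $a$ if $n=0$ (so that $k\ge3$).
- For $S_i$ with $i\ge1$: the transvection $v_1\mapsto v_1v_n$.
- For $S_0$: the conjugation of $D_1$ by $v_1$.

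Lemma 2.3(2) now gives the isomorphism and shows that the subgroups are distinct.

If some free layer has $n=0$, then $X$ has a contractible join factor by Theorem C. Otherwise every factor has non-zero top homology, and so does $X$. The translates of a non-zero top cycle lie in no finite subcomplex, because vertex orbits are infinite. So the top homology has infinite rank. ∎

An *apartment* of $\operatorname{CC}(O,\mathcal P(O))$ will mean a join of one apartment from each of the factors described below. For a building, we use the apartments defined by bases of $\mathbb Z^{[v]}$.

*Proof of Theorem B, for all relative groups $O$.* By Lemma 2.3, $\operatorname{CC}(O,\mathcal P(O))$ is the full subcomplex of $X$ on the types belonging to $\mathcal P(O)$. This is the join of the buildings of the abelian layers and the complexes $\mathcal F$ of the free layers with $n\ge2$.

Its top reduced homology is the tensor product of the top reduced homology groups of the factors. These are generated by apartment classes, by [AR] for buildings and by Proposition 3.6 for $\mathcal F$. The group $H_\Theta$ is transitive on the bases, or on the conjugacy classes of frames, of its layer. As in the proof of Theorem 5.2, it follows that $O$ is transitive on the apartments of the join. So one apartment class generates the module. This class is a non-zero top cycle, and the rank is infinite for the same reason as before. ∎

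If there are at least two classes $[v]$ with more than one element, Brück's complex is therefore a non-trivial join and has diameter at most two. This settles the question of its large-scale geometry, raised in [Br1, Section 9], for all such graphs.

## 6. Walls and examples

Now let $O=\operatorname{Out}^0(A_\Gamma)$. Then $\preceq$ equals $\le$, and the $x$-components are the connected components of $\Gamma\setminus\operatorname{st}(x)$.

### 6.1. Free layers are walls

For a wall $N$, let $\Theta_N$ be the smallest invariant subgraph containing $\operatorname{lk}(N)$.

**Proposition 6.1.** *The map $N\mapsto\Theta_N$ is a bijection from walls to free layers. The blocks of $\Theta_N$ are the non-empty intersections of $\operatorname{lk}(N)$ with components of $\Gamma\setminus N$, and its free vertices are the vertices with link $N$. The two definitions of $\mathcal Q(O)$ agree.*

*Proof.* Let $N$ be a wall, and choose $x,y\in\operatorname{lk}(N)$ in different components of $\Gamma\setminus N$. Then $N=\operatorname{st}(x)\cap\operatorname{st}(y)$.

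We first check that $N^\perp$ is invariant. Let $u\in N^\perp$ and $u\le u'$. Then $N\setminus\{u\}\subseteq\operatorname{st}(u')$. If $u\in N$, then moreover $x,y\in\operatorname{st}(u')$, so $u'\in N\subseteq\operatorname{st}(u)$. This gives (I1). If $z\notin N^\perp$, some $w\in N$ lies outside $\operatorname{st}(z)$, and $N^\perp\subseteq\operatorname{st}(w)$. This gives (I2). Hence $\operatorname{lk}(N)\subseteq\Theta_N\subseteq N^\perp$, and
$$\Theta_N^\circ=(N^\perp)^\circ=\operatorname{lk}(N).$$

If $\operatorname{lk}(v)=N$, then $\Gamma_{\ge v}=N^\perp$. So $\Theta_N=N^\perp$ and $v$ is free. Lemma 4.2(1), applied with $v$ in place of $x$, identifies the blocks.

If $n(N)=0$, then $\operatorname{lk}(N)$ meets at least three components of $\Gamma\setminus N$. For $u\in\operatorname{lk}(N)$, every component not containing $u$ is a $u$-component. Applying (I2) twice, we see that an invariant subgraph meeting $\operatorname{lk}(N)$ in two components contains all of $\operatorname{lk}(N)$. So each block lies in one component, and Lemma 4.2(1) again identifies the blocks.

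In both cases, a free vertex is dominated by all of $\operatorname{lk}(N)$, including vertices in another component, and so has link $N$. Thus $\Theta_N$ is a free layer as described. It determines $N$ as the common link of two vertices in different blocks.

Conversely, let $\Theta$ be a free layer. If it has a free vertex $v$, put $N=\operatorname{lk}(v)$. Then $\Theta=N^\perp=\Theta_N$, and $N$ is a wall by Lemma 4.2(1).

Otherwise, choose $x,y,z$ in three different blocks. By Lemma 4.2(1), the star of each separates the other two. So any two of them have the same common link $N$. By Lemma 4.2(2), $z$ lies in a common component of $\Gamma\setminus\operatorname{st}(x)$ and $\Gamma\setminus\operatorname{st}(y)$. Its outside neighbours lie in $N$, so it is a component of $\Gamma\setminus N$. By symmetry, $x,y,z$ lie in three different components, and $N$ is a wall. Both $\Theta$ and $\Theta_N$ are the smallest invariant subgraph containing $x$ and $y$, so they are equal.

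Finally, the inclusion $A_{\Theta_N}\to A_{N^\perp}$ induces an isomorphism of the quotients by the centres, compatible with the action of $O$. By Lemma 4.1, $\operatorname{Stab}(A_{\Theta_N\setminus C})=\operatorname{Stab}(A_{N^\perp\setminus C})$. The remaining new subgroup is the case $i=0$ of Definition 5.1. ∎

Theorem 5.2 and Proposition 6.1 together prove Theorem A.

### 6.2. Examples

**Trees.** Let $\Gamma$ be a tree of diameter at least three. Every wall is a single non-leaf vertex $z$. Here $n(\{z\})$ and $k(\{z\})$ are the numbers of its leaf and non-leaf neighbours. If $z$ has only one non-leaf neighbour, it contributes $\deg(z)-1$ subgroups to $\mathcal Q(O)$. Any other non-leaf vertex contributes $\deg(z)$ subgroups if $\deg(z)\ge3$, and none if $\deg(z)=2$.

The complex is contractible exactly when some vertex of degree at least three is adjacent to no leaf. For the tree from the introduction, $\operatorname{rk}(O)=0$ and $|\mathcal Q(O)|=2+3(m-2)=3m-4$.

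**No transvections.** Let $\Gamma$ be a disjoint union of $k\ge3$ pentagons. Then $O$ contains no transvections and $\mathcal P(O)=\emptyset$. The only wall is $N=\emptyset$, with $n(N)=0$ and $k(N)=k$. The stabilisers of the complements of the pentagons have a contractible, homotopy Cohen–Macaulay coset complex of dimension $k-1$.

## 7. Closing comments and open questions

**Limitations.** The family $\mathcal Q(O)$ does not detect every partial conjugation. We excluded free products of exactly two peripheral blocks, and we attach no new subgroups to the free abelian pieces of the Day–Wade decomposition. For a disjoint union of two pentagons, $O$ is infinite and $\mathcal Q(O)$ is empty. We do not claim that $\mathcal Q(O)$ is maximal among families with a Cohen–Macaulay coset complex.

**Top homology.** Theorem B gives a generator for the top homology of Brück's complex but no relations. It would be interesting to find a presentation, as was done for $\operatorname{Aut}(F_n)$ in [HMNP], and to find explicit generators for the top homology of $\mathcal E$.

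## References

[AM] P. Ardaiz Galé, C. Martínez Pérez, *The McCullough–Miller complex for right angled Artin groups*, arXiv:2506.03377.

[AR] A. Ash, L. Rudolph, *The modular symbol and continued fractions in higher dimensions*, Invent. Math. 55 (1979).

[Bj] A. Björner, *Topological methods*, in: Handbook of Combinatorics, Elsevier, 1995.

[Br1] B. Brück, *Between buildings and free factor complexes: A Cohen–Macaulay complex for Out(RAAGs)*, arXiv:1906.05606.

[Br2] B. Brück, *Higher generating subgroups and Cohen–Macaulay complexes*, Proc. Edinb. Math. Soc. 63 (2020).

[Br3] B. Brück, *Bond thickenings of the simplicial boundary of Outer space*, arXiv:2608.04456.

[BG] B. Brück, R. Gupta, *Homotopy type of the complex of free factors of a free group*, arXiv:1810.09380.

[BMP] B. Brück, J. Miller, K. I. Piterman, *An analogue of Rognes' connectivity conjecture for free groups*, arXiv:2512.19128.

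[BP] B. Brück, K. I. Piterman, *Connectivity of partial basis complexes of freely decomposable groups*, arXiv:2410.17121.

[CV] M. Culler, K. Vogtmann, *Moduli of graphs and automorphisms of free groups*, Invent. Math. 84 (1986).

[DW] M. B. Day, R. D. Wade, *Relative automorphism groups of right-angled Artin groups*, J. Topol. 12 (2019).

[GL1] V. Guirardel, G. Levitt, *The outer space of a free product*, Proc. Lond. Math. Soc. 94 (2007).

[GL2] V. Guirardel, G. Levitt, *JSJ decompositions of groups*, Astérisque 395 (2017).

[GS] V. Guirardel, A. Sale, *Vastness properties of automorphism groups of RAAGs*, J. Topol. 11 (2018).

[HM] M. Handel, L. Mosher, *Relative free splitting and free factor complexes I: Hyperbolicity*, arXiv:1407.3508.

[HMNP] Z. Himes, J. Miller, S. Nariman, A. Putman, *The free factor complex and the dualizing module for the automorphism group of a free group*, arXiv:2203.03102.

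[HV] A. Hatcher, K. Vogtmann, *The complex of free factors of a free group*, Quart. J. Math. 49 (1998); revised version arXiv:2203.15602.

[HW] A. Hatcher, N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010).

[MM] D. McCullough, A. Miller, *Symmetric automorphisms of free products*, Mem. Amer. Math. Soc. 122 (1996).

[Q] D. Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. 28 (1978).

[SC] I. Sadofschi Costa, *The complex of partial bases of a free group*, arXiv:1711.09954.

[SS] P. Scott, G. A. Swarup, *Splittings of groups and intersection numbers*, Geom. Topol. 4 (2000).
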